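\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\lda}{\lambda}
\newcommand{\Lda}{\Lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{A short proof of compactness and existence\\ for the fractional Nirenberg problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the compactness and existence theorem of Jin, Li and Xiong for the fractional Nirenberg problem. The a priori estimate comes from one Kazdan--Warner type identity, applied on one cap around the maximum point of a solution. Existence comes from an explicit homotopy to a product map. We need neither the theory of isolated simple blow up points nor a Lyapunov--Schmidt reduction.
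\end{abstract}

\section{Introduction}

Let $n\ge2$ and $0<\sigma<n/2$. Given a function $K$ on the unit sphere $\Sn\subset\R^{n+1}$, the fractional Nirenberg problem asks for a positive solution of
\be\label{main}
P_\sigma v=c(n,\sigma)Kv^{\frac{n+2\sigma}{n-2\sigma}}\quad\mbox{on }\Sn .
\ee
Here $P_\sigma$ is the conformally covariant operator which multiplies spherical harmonics of degree $l$ by $\Gamma(l+\frac n2+\sigma)/\Gamma(l+\frac n2-\sigma)$, and $c(n,\sigma)=P_\sigma(1)$. We write
\[
m=n-2\sigma,\qquad p=\frac{n+2\sigma}{m},\qquad q=p+1=\frac{2n}{m}.
\]
Inverting $P_\sigma$ turns \eqref{main} into the equivalent equation
\be\label{int}
v=I(Kv^p),\qquad\mbox{where}\quad Ig(\xi)=\kappa\int_{\Sn}\frac{g(\zeta)}{|\xi-\zeta|^{m}}\,\ud\zeta
\ee
and $\kappa>0$ is fixed by $I1=1$. Distances are Euclidean, and gradients on $\Sn$ are regarded as vectors in $\R^{n+1}$.

\begin{defn}
A function $K\in C^1(\Sn)$ satisfies condition $(F)$ if at each critical point $\xi_0$ there are geodesic normal coordinates $y$ and a number $\beta=\beta(\xi_0)\in(n-2\sigma,n)$, $\beta>1$, for which
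\be\label{flat}
\nabla K(y)=\nabla Q(y)+o(|y|^{\beta-1})\quad\mbox{as }y\to0,\qquad Q(y)=\sum_{j=1}^na_j|y_j|^\beta,
\ee
with all $a_j=a_j(\xi_0)\neq0$ and $\sum_ja_j\ne0$.
\end{defn}

Such a function has finitely many critical points. We let $i(\xi_0)$ be the number of negative $a_j(\xi_0)$, and $\mathcal K^-$ the set of critical points with $\sum_ja_j<0$.

\begin{thm}\label{thm main}
Let $K\in C^{1,1}(\Sn)$ be positive and satisfy $(F)$. There is a constant $C=C(n,\sigma,K)$ such that every positive $C^2$ solution of \eqref{main} obeys
\[
1/C\le v\le C,\qquad \|v\|_{C^2(\Sn)}\le C .
\]
Such a solution exists whenever
\be\label{count}
\sum_{\xi\in\mathcal K^-}(-1)^{i(\xi)}\ne(-1)^n .
\ee
\end{thm}

For $\sigma\in(0,1)$ this is the main theorem of Jin, Li and Xiong \cite[Theorem 1.2]{JLX2}, whose compactness half is proved in \cite{JLX1}. We prove both halves. In \cite{JLX2} one assumes further H\"older regularity of $K$, and that $\nabla^s(K-K(0)-Q)=o(|y|^{\beta-s})$ for $0\le s\le[\beta]$. The case $s=0$ and $K\in C^{1,1}$ force $\beta\ge2$, and the case $s=1$ is then \eqref{flat}. So those hypotheses imply $(F)$. For $\sigma=1$ the result goes back to Bahri and Coron \cite{BC}, Chang, Gursky and Yang \cite{CGY}, and Schoen and Zhang \cite{SZ} in dimension three, and to Li \cite{Li95} in higher dimensions. Blow up analysis for $\sigma=1$ and $C^1$ curvatures was carried out by Chen and Lin \cite{CL}.

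The proof in \cite{JLX1,JLX2} follows the scheme of \cite{SZ,Li95}. For compactness, one proves sharp estimates at isolated simple blow up points, shows that isolated blow up points are simple, separates the blow up points, and excludes first several points and then a single one. For existence, one solves a family of constrained minimization problems for $K$ near $1$ and compares the Lagrange multiplier with a finite dimensional map, whose degree is taken from \cite{Li95}. The range $\sigma<1/2$ needs an additional homotopy in $\sigma$. The work closest to ours is \cite{JLX3}, which uses \eqref{int} to treat all $\sigma\in(0,n/2)$ and keeps the same stages of blow up analysis. The scheme is also followed in \cite{LTWZ}, which admits $\beta=n-2\sigma$, and in the recent CR version \cite{QTW}.

Our proof rests on two observations. First, it is enough to look at the highest bubble. We rescale at the global maximum and stop at the radius where a weighted integral of $v^p$ exceeds the mass of one bubble by a small fixed amount. Since the rescaled solution is at most $1$ everywhere, one absorption argument gives the sharp decay up to half of that radius. A local Kazdan--Warner identity then shows that the radius can be neither finite nor infinite. Other bubbles are never located, and no Harnack inequality or energy bound is used. Second, if the Kazdan--Warner condition is added to \eqref{int} as an \emph{equation}, then $K$ can be deformed all the way to the constant $1$, where the enlarged system decouples. A single lemma on the flatness of $K$ serves for both halves. The outside ingredients are degree theory and the facts listed in Appendix \ref{app}, namely standard properties of $I$ and the Liouville theorem for $K\equiv1$.

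Several of our devices are borrowed. Lemma \ref{lem KW} is a spherical, vector valued form of the Pohozaev identity for integral equations in \cite{JLX3}, and Step 1 below is the usual rescaling argument, as in that paper. Playing the sign of the interaction term against the flatness of $K$ is the mechanism of \cite{SZ,Li95}. Our stopping radius is akin to the range of influence of a bubble in Druet \cite{Dr}, and the weighted maximum in Step 3 is familiar from $\va$-regularity proofs. Estimates that remain uniform as $K$ tends to a constant appear, for instance, in Li, Nguyen and Wang \cite{LNW}. The multiplier $\Lda\cdot\xi$ comes from Aubin \cite{Au}, and its control by the Kazdan--Warner identity from Chang and Yang \cite{CY}. The field $Z$ below is an analogue of the map $\nabla K-(\Delta K)\xi$ used by Ji \cite{Ji}, and the computation of its degree is a case of Morse's index formula \cite{Morse}.

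For completeness we also prove the other existence theorem of \cite{JLX2}, which extends a theorem of Escobar and Schoen \cite{ES}.

\begin{thm}\label{thm even}
Let $\sigma\in(0,1)$, and let $K\in C^{1,1}(\Sn)$ be even with $\max K>0$. Suppose that $K(\xi)=\max K+o(|\xi-P|^{n-2\sigma})$ as $\xi\to P$, for some $P\in\Sn$. Then \eqref{main} has a positive $C^2$ solution.
\end{thm}

Here the method is classical. We keep the test functions of \cite{JLX2}, and replace subcritical approximation and blow up analysis by direct maximization.

Section \ref{sec KW} contains the two lemmas on which the proof of Theorem \ref{thm main} rests. The theorems are proved in Sections \ref{sec main} and \ref{sec even}.

\section{A local Kazdan--Warner identity}\label{sec KW}

Let $D=\{\xi\in\Sn:|\xi-P|<r\}$ be a cap with $r\le1$, and fix $\tau\in(0,1)$ with $\tau>1-2\sigma$. For $\xi\in D$ and $\zeta\notin D$ we have $|\xi-\zeta|^{-m-1}\le \mathrm{dist}(\xi,\pa D)^{-\tau}|\xi-\zeta|^{\tau-m-1}$. Integrating in $\zeta$ and then in $\xi$ gives
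\be\label{cross}
\int_D\int_{\zeta\notin D,\ |\zeta-\xi|<r}|\xi-\zeta|^{-m-1}\,\ud\zeta\,\ud\xi\le Cr^{2n-m-1}.
\ee
In particular, the double integral in the next lemma converges absolutely.

\begin{lem}\label{lem KW}
Let $k\in C^1(\Sn)$, of any sign, let $v$ be a positive continuous solution of $v=I(kv^p)$, and put $f=\kappa kv^p$. If $D$ is a cap as above, with outer unit conormal $\nu$, then
\be\label{KW}
\kappa\int_Dv^q\,\nabla k=\int_{\pa D}fv\,\nu+2n\int_D\int_{\Sn\setminus D}f(\xi)f(\zeta)\frac{\xi-\zeta}{|\xi-\zeta|^{m+2}}\,\ud\zeta\,\ud\xi .
\ee
The same holds for $D=\Sn$, where it reads $\int_{\Sn}v^q\,\nabla k=0$.
\end{lem}

\begin{proof}
By (A2), $v$ and $f$ are $C^1$. The divergence theorem on the sphere says that $\int_D(\nabla g-n\xi g)=\int_{\pa D}g\nu$. For $g=fv$ this is
\[
\kappa\int_Dv^q\,\nabla k=\int_{\pa D}fv\,\nu-q\int_Df\Big(\nabla v-\frac m2\,\xi v\Big).
\]
Let $\rho=(|\xi-\zeta|^2+\va^2)^{1/2}$ and $v_\va(\xi)=\int f(\zeta)\rho^{-m}\ud\zeta$. Then $v_\va\to v$ uniformly as $\va\to0$. Since $f\in C^1$, an integration by parts shows that the last integral is the limit of the same integral with $v_\va$ in place of $v$. From $\xi\cdot(\xi-\zeta)=\frac12|\xi-\zeta|^2$ we get
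\[
\Big(\nabla_\xi-\frac m2\,\xi\Big)\rho^{-m}=-m\,\frac{\xi-\zeta}{\rho^{m+2}}-\frac m2\,\frac{\va^2\xi}{\rho^{m+2}} .
\]
Multiply by $f(\xi)f(\zeta)$ and integrate over $D\times\Sn$. The second term on the right is dominated by $C|\xi-\zeta|^{-m}$ and disappears as $\va\to0$. The first is antisymmetric, so $D\times D$ contributes nothing. Letting $\va\to0$ and using $qm=2n$, we obtain \eqref{KW}.
\end{proof}

We next examine the left side of \eqref{KW} along a concentrating sequence. Given $P_i\to P_0$ in $\Sn$ and $\lda_i\to\infty$, set
\[
\Sigma_i=\lda_i(\Sn-P_i),\qquad\Sigma_i(r)=\{x\in\Sigma_i:|x|<r\},\qquad U(x)=\Big(1+\frac{|x|^2}4\Big)^{-m/2}.
\]
The spheres $\Sigma_i$ pass through the origin and converge smoothly on compact sets to $T_{P_0}\Sn\cong\R^n$. A ball of radius $r$ meets $\Sigma_i$ in area at most $C(n)r^n$. Hence integrals of powers of the distance obey the same upper bounds as on $\R^n$, uniformly in $i$, and dominated convergence with such majorants applies as usual.

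From here to the end of Section \ref{sec main}, $K$ is as in Theorem \ref{thm main}. Choose a continuous function $N:\Sn\to[-1,1]$ which equals $-\mathrm{sgn}\sum_ja_j$ near each critical point of $K$, and define the nowhere vanishing map
\[
Z(\xi)=\nabla K(\xi)+N(\xi)\,\xi\in\R^{n+1}.
\]

\begin{lem}\label{lem flat}
Let $r_i\to\infty$, the value $r_i=\infty$ being allowed. Suppose that $u_i\in C(\Sigma_i)$ converge to $U$ locally uniformly, and that $0\le u_i\le C(1+|x|)^{-m}$ on $\Sigma_i(r_i)$. Put
\[
W_i=\int_{\Sigma_i(r_i)}u_i(x)^q\,(\nabla K)(P_i+x/\lda_i)\,\ud x .
\]
Then, along a subsequence,
\begin{itemize}
\item[(i)] $|P_i\cdot W_i|\le C|W_i|/\lda_i+o(\lda_i^{-m})$;
\item[(ii)] $W_i+tZ(P_i)\ne0$ for every $t\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
If $P_0$ is a critical point, take $\beta$ and $Q$ from \eqref{flat}, and let $y_i$ be the coordinates of $P_i$. For bounded $x$, the coordinates of $P_i+x/\lda_i$ are then $y_i+(x+o(1))/\lda_i$. If $P_0$ is not critical, put $\beta=1$. In both cases $|\nabla K(\xi)|\le C|\xi-P_0|^{\beta-1}$ on $\Sn$. Thus, with
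\[
\va_i=(|P_i-P_0|+\lda_i^{-1})^{\beta-1},\qquad g_i(x)=\va_i^{-1}(\nabla K)(P_i+x/\lda_i),
\]
we have $|g_i|\le C(1+|x|)^{\beta-1}$. Also $(\lda_iP_i+x)\cdot g_i(x)=0$, because $\nabla K$ is tangential. After passing to a subsequence we are in one of the two cases below, and in each of them $g_i$ has a locally uniform limit $g$. As $\beta<n$, dominated convergence gives
\be\label{limits}
\frac{W_i}{\va_i}\to\int_{\R^n}g\,U^q,\qquad\frac{\lda_i}{\va_i}\,P_i\cdot W_i\to-\int_{\R^n}(x\cdot g)\,U^q .
\ee

\emph{Case 1: $P_0$ is not critical, or $\lda_i|y_i|\to\infty$ and $y_i/|y_i|\to e$.} Then $g$ is the nonzero constant $\nabla K(P_0)$ or $\nabla Q(e)$, respectively. So $|W_i|\ge c\va_i$, and (i) follows from \eqref{limits}. For large $i$ and all $t\ge0$ we have $g_i(0)\cdot(W_i+tZ(P_i))\ge g_i(0)\cdot W_i>0$, which gives (ii).

\emph{Case 2: $P_0$ is critical and $\lda_iy_i\to\eta\in\R^n$.} Then $g(x)=(1+|\eta|)^{1-\beta}\nabla Q(x+\eta)$. By \eqref{limits}, $P_i\cdot W_i=O(\lda_i^{-\beta})$, and (i) holds because $\beta>m$. Suppose that $W_i=-t_iZ(P_i)$ with $t_i\ge0$ for infinitely many $i$. Then
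\be\label{sign}
P_i\cdot W_i=-t_iN(P_0),
\ee
so $t_i=O(\va_i/\lda_i)$ and $W_i=o(\va_i)$. Hence $\int\nabla Q(x+\eta)U^q\,\ud x=0$. The $j$th component of this integral is an odd, strictly monotone function of $\eta_j$ alone, so $\eta=0$. The second limit in \eqref{limits} is therefore $-\beta\big(\sum_ja_j\big)\int|x_1|^\beta U^q$. It is nonzero and has the sign of $N(P_0)$, contrary to \eqref{sign}.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec main}

Let $K_\mu=1-\mu+\mu K$. The theorem reduces to the following two statements.

\begin{prop}\label{prop bound}
There is a constant $C=C(n,\sigma,K)$ such that $1/C\le v\le C$ for every $\mu\in(0,1]$ and every positive continuous solution of $v=I(K_\mu v^p)$.
\end{prop}

\begin{prop}\label{prop exist}
If \eqref{count} holds, then \eqref{int} has a positive continuous solution.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm main}]
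Combine the two propositions with the regularity statement (A2). Only here do we use $K\in C^{1,1}$ rather than $K\in C^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop bound}]
The lower bound follows from the upper bound. Indeed, $I1=1$ gives $\max v\le C(\max v)^p$, so $\max v\ge c$. Bounded solutions are uniformly H\"older continuous, so $\int v^p\ge c$. Since the kernel of $I$ is bounded below, $v\ge c$.

Suppose that the upper bound fails for solutions $v_i$ with parameters $\mu_i\in(0,1]$. Let $P_i$ be a maximum point of $v_i$; we may assume that $P_i\to P_0$. Put $k_i=K_{\mu_i}/K_{\mu_i}(P_i)$. Then
\[
1/C\le k_i\le C,\qquad k_i(P_i)=1,\qquad\nabla k_i=\theta_i\nabla K\quad\mbox{with }0<\theta_i\le C.
\]
After multiplying $v_i$ by $K_{\mu_i}(P_i)^{1/(p-1)}$, we have $v_i=I(k_iv_i^p)$. Define $\lda_i\to\infty$ by $v_i(P_i)=\lda_i^{m/2}$, and for $x\in\Sigma_i$ let
\[
u_i(x)=\lda_i^{-m/2}v_i(P_i+x/\lda_i),\qquad f_i(x)=\kappa\,k_i(P_i+x/\lda_i)\,u_i(x)^p .
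\]
These functions satisfy
\be\label{scaled}
u_i(x)=\int_{\Sigma_i}\frac{f_i(z)}{|x-z|^m}\,\ud z,\qquad0<u_i\le u_i(0)=1 .
\ee
Below, $i$ is large, and the constants $c,C>0$ do not depend on $i$.

\medskip
\emph{Step 1: $u_i\to U$ locally uniformly along a subsequence.} Split the integral in \eqref{scaled} at $|z|=L$. The inner part is equicontinuous because $f_i\le C$. The outer part is nonnegative, and for $|x|\le L/2$ its gradient is at most $Cu_i(0)/L=C/L$. Hence a subsequence converges locally uniformly to some $u$ with $\max u=u(0)=1$. Letting $i\to\infty$ and then $L\to\infty$, we find
\[
u(x)=\kappa\int_{\R^n}\frac{u(z)^p}{|x-z|^m}\,\ud z+h
\]
with a constant $h\ge0$. If $h>0$, then $u\ge h$ and the integral diverges. So $h=0$, and $u=U$ by the Liouville theorem (A3).

\medskip
\emph{Step 2: the stopping radius.} Suppose that $A\subset\Sigma_i$ and $\int_Af_i\le2\delta$. Use $f_i/u_i\le C$ where $|x-z|<\rho$, and $f_i/u_i\le Cf_i^{1-1/p}$ with H\"older's inequality elsewhere. Since $mp=n+2\sigma$, we get, for all $x\in\Sigma_i$,
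\be\label{small}
\int_A\frac{f_i(z)}{u_i(z)}\,\frac{\ud z}{|x-z|^m}\le C\rho^{2\sigma}+C\delta^{1-1/p}\rho^{-2\sigma/p}\le2^{-m-1},
\ee
provided that first $\rho$ and then $\delta>0$ are chosen small. Fix such a $\delta$, let $M=\kappa\int_{\R^n}U^p<\infty$, and define
\[
\Psi_i(R)=\int_{\Sigma_i}f_i(z)\min\Big\{1,\frac{R^m}{|z|^m}\Big\}\,\ud z,\qquad R_i=\sup\{R:\Psi_i(R)\le M+\delta\}\in(0,\infty].
\]
The function $\Psi_i$ is continuous, nondecreasing, and constant on $[2\lda_i,\infty]$. Therefore $\Psi_i(R_i)\le M+\delta$, and
\be\label{stop}
R_i<\infty\quad\Longrightarrow\quad R_i\le2\lda_i\ \mbox{ and }\ \Psi_i(R_i)=M+\delta .
\ee
Moreover $R_i\to\infty$. Indeed, for fixed $R$, Step 1 and $u_i(0)=U(0)=1$ give
\[
\Psi_i(R)=\int_{\Sigma_i(R)}f_i+R^m\Big(1-\int_{\Sigma_i(R)}\frac{f_i}{|z|^m}\Big)\to\kappa\int_{\R^n}U^p\min\Big\{1,\frac{R^m}{|z|^m}\Big\}<M .
\]

\medskip
\emph{Step 3: the sharp decay.} We claim that
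\be\label{decay}
u_i(x)\le C(1+|x|)^{-m}\quad\mbox{on }\Sigma_i(R_i/2).
\ee
By Step 1 we can fix $L$ with $\int_{\Sigma_i(L)}f_i\ge M-\delta$. Then \eqref{small} applies to $A=\{x\in\Sigma_i:L<|x|<R_i\}$. Let $d(x)=\min\{|x|-L,\,R_i-|x|\}$, let $x_0$ maximize $d^mu_i$ on the compact set $\overline A$, and write $d_0=d(x_0)>0$.

If $z\in\Sigma_i$ and $|z-x_0|<d_0/2$, then $d(z)>d_0/2$, so that $z\in A$ and $u_i(z)\le2^mu_i(x_0)$. For all other $z$,
\[
|x_0-z|^{-m}\le4^md_0^{-m}\min\{1,R_i^m/|z|^m\}.
\]
This is immediate if $|z|\le2R_i$, and follows from $|x_0-z|\ge|z|/2$ and $d_0\le R_i$ if $|z|>2R_i$. Thus \eqref{scaled} and \eqref{small} yield
\[
u_i(x_0)\le\tfrac12u_i(x_0)+4^md_0^{-m}(M+\delta).
\]
Hence $d^mu_i\le C$ on $A$. Since $d(x)\ge|x|/2$ for $2L\le|x|\le R_i/2$, and $u_i\le1$ everywhere, \eqref{decay} follows.

\medskip
\emph{Step 4: the contradiction.} By Steps 1 and 3, Lemma \ref{lem flat} applies with $r_i=R_i/4$, and we pass to the subsequence it provides. If $R_i=\infty$, then $\theta_iW_i=\int_{\Sn}v_i^q\nabla k_i=0$ by Lemma \ref{lem KW}, which contradicts (ii) with $t=0$. So $R_i<\infty$, and \eqref{stop} is available.

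We drop the index $i$ and write $B=\Sigma(r)$, where $r=R/4\le\lda/2$. After rescaling, \eqref{KW} becomes
\be\label{KW scaled}
\frac{\kappa\theta}{\lda}\,W=\int_{\pa B}fu\,\nu+2n\int_B\int_{\Sigma\setminus B}f(x)f(z)\frac{x-z}{|x-z|^{m+2}}\,\ud z\,\ud x .
\ee
We bound the length of this vector from above, and its component along $P$ from below.

By \eqref{decay}, $\int_{\pa B}fu\le CR^{-n-1}$. In the double integral, pairs with $|x-z|\ge r/2$ satisfy $|x-z|\ge c\max\{R,|z|\}$, so they contribute at most $CR^{-m-1}\Psi(R)^2$. For the remaining pairs, $|x|$ and $|z|$ lie between $r/2$ and $3r/2$, where $f\le CR^{-n}$ by \eqref{decay}. By \eqref{cross}, which is invariant under rescaling, they contribute at most $CR^{-m-1}$. Altogether,
\be\label{upper}
\theta|W|/\lda\le CR^{-m-1}.
\ee

Now take the scalar product of \eqref{KW scaled} with $\lda P$. We have $2\lda P\cdot x=-|x|^2$ on $\Sigma$ and $\lda P\cdot\nu=-x\cdot\nu$ on $\pa B$. Therefore
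\[
\kappa\theta\,P\cdot W=O(R^{-n})+n\int_B\int_{\Sigma\setminus B}f(x)f(z)\frac{|z|^2-|x|^2}{|x-z|^{m+2}}\,\ud z\,\ud x .
\]
The integrand is nonnegative. Keeping only $|x|<1$, where $f\ge c$, we see that the double integral is at least
\[
c\int_{\Sigma\setminus B}\frac{f(z)}{|z|^m}\,\ud z\ge cR^{-m}\Big(\Psi(R)-\int_Bf\Big)=cR^{-m}(\delta+o(1)).
\]
In the last equality we used \eqref{stop} and $\int_Bf\to M$, which follows from \eqref{decay} by dominated convergence. Since $m<n$, we conclude that $\theta P\cdot W\ge cR^{-m}$. Together with Lemma \ref{lem flat}(i) and \eqref{upper}, this gives
\[
cR^{-m}\le\theta\,P\cdot W\le CR^{-m-1}+o(\lda^{-m}).
\]
This is impossible, because $R\to\infty$ and $R\le2\lda$.
\end{proof}

We turn to existence. By (A3), the positive continuous solutions of $v=I(v^p)$ are
\be\label{bubble}
v_\omega(\xi)=\big(\sqrt{1+|\omega|^2}-\omega\cdot\xi\big)^{-m/2},\qquad\omega\in\R^{n+1}.
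\ee
If $\omega=sP$ with $s>0$ and $P\in\Sn$, and if $\lda=s+\sqrt{1+s^2}$, then
\be\label{bubble scaled}
\lda^{-m/2}v_\omega(P+x/\lda)=\Big(1+\frac{s}{2\lda}|x|^2\Big)^{-m/2},\qquad\frac s{2\lda}\to\frac14\quad\mbox{as }s\to\infty .
\ee
For positive $v\in C(\Sn)$ we define two vectors in $\R^{n+1}$:
\[
W(v)=\int_{\Sn}v^q\,\nabla K,\qquad b(v)=-\frac{n+1}{|\Sn|}\int_{\Sn}v^{-2/m}\,\xi\,\ud\xi .
\]
The second is designed so that $b(v_\omega)=\omega$.

\begin{lem}\label{lem degree}
There is $s_0$ such that $W(v_\omega)\ne0$ for $|\omega|\ge s_0$, and for all $s\ge s_0$,
\[
\deg\big(\omega\mapsto W(v_\omega),\{|\omega|<s\},0\big)=\sum_{\xi\in\mathcal K^-}(-1)^{i(\xi)}-(-1)^n .
\]
\end{lem}

\begin{proof}
There is $s_0$ such that $W(v_{sP})+tZ(P)\ne0$ for all $s\ge s_0$, $P\in\Sn$ and $t\ge0$. Otherwise \eqref{bubble scaled} would produce a sequence violating Lemma \ref{lem flat}(ii) with $r_i=\infty$. By the linear homotopy, the degree in question equals that of $Z:\Sn\to\R^{n+1}\setminus\{0\}$.

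On the shell $\{r\xi:1\le r\le3,\ \xi\in\Sn\}$ consider the vector field
\[
\nabla K(\xi)+(N(\xi)+r-3)\,\xi .
\]
It equals $Z(\xi)$ at $r=3$. At $r=1$ it points inward, so its degree there is $(-1)^{n+1}$. Its zeros are the points $2\xi$ with $\xi\in\mathcal K^-$. Near such a zero, \eqref{flat} shows that in the coordinates $(y,r)$ the field is homotopic, without further zeros, to $(a_1y_1,\dots,a_ny_n,r-2)$. So its index is $(-1)^{i(\xi)}$. The degree at $r=3$ is the degree at $r=1$ plus the sum of these indices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop exist}]
For $(v,\Lda,\omega)\in C(\Sn)\times\R^{n+1}\times\R^{n+1}$ with $v>0$, let
\[
\Phi_{\mu,\tau,t}(v,\Lda,\omega)=\Big(v-I\big((K_\mu+\Lda\cdot\xi)v^p\big),\ \ b(v)-t\omega,\ \ \tau W(v)+(1-\tau)W(v_\omega)\Big).
\]
We move $(\mu,\tau,t)$ along the three segments
\[
(1,1,1)\to(0,1,1)\to(0,0,1)\to(0,0,0).
\]
Since $I$ is compact on $C(\Sn)$, this is a homotopy of compact perturbations of the identity on the closure of
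\[
\Omega=\{(v,\Lda,\omega):1/T<v<T,\ |\Lda|<1,\ |\omega|<T\},\qquad T>1 .
\]

We claim that for large $T$ all zeros along the path lie in $\Omega$. At a zero we have $\mu W(v)=0$, because $\mu=0$ or $\tau=1$. Lemma \ref{lem KW} with $D=\Sn$ and $k=K_\mu+\Lda\cdot\xi$ then gives $\int v^q\,\nabla(\Lda\cdot\xi)=0$. Taking the scalar product with $\Lda$, we get $\int v^q|\nabla(\Lda\cdot\xi)|^2=0$. Hence $\Lda=0$. If $\mu>0$, Proposition \ref{prop bound} bounds $v$, $1/v$ and $\omega=b(v)$, uniformly in $\mu$. If $\mu=0$, then $v$ has the form \eqref{bubble}, and the second equation gives $v=v_{t\omega}$. As $t=1$ or $\tau=0$, the third equation reads $W(v_\omega)=0$, and so $|\omega|<s_0$. This proves the claim. Consequently
\[
\deg(\Phi_{1,1,1},\Omega,0)=\deg(\Phi_{0,0,0},\Omega,0).
\]

The map $\Phi_{0,0,0}$ is the Cartesian product of $\omega\mapsto W(v_\omega)$ with
\[
(v,\Lda)\mapsto\Big(v-I\big((1+\Lda\cdot\xi)v^p\big),\ b(v)\Big).
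\]
By the argument just given, the latter vanishes only at $(1,0)$. By (A1), its derivative there is
\[
(h,\Lda)\mapsto\Big(h-pIh-\frac1p\,\Lda\cdot\xi,\ \ \frac{2(n+1)}{m|\Sn|}\int_{\Sn}h\,\xi\,\ud\xi\Big).
\]
Suppose that $(h,\Lda)$ is in the kernel. By (A1) again, $h-pIh$ is orthogonal to the linear functions and vanishes only when $h$ is linear. So $\Lda=0$ and $h$ is linear, and then the second component forces $h=0$. The derivative is thus an injective compact perturbation of the identity, and the zero $(1,0)$ has index $\pm1$. The product formula and Lemma \ref{lem degree} now give
\[
\deg(\Phi_{1,1,1},\Omega,0)=\pm\Big(\sum_{\xi\in\mathcal K^-}(-1)^{i(\xi)}-(-1)^n\Big)\ne0 .
\]
Hence $\Phi_{1,1,1}$ has a zero. There $\Lda=0$, so $v$ solves \eqref{int}.
\end{proof}

\section{Proof of Theorem \ref{thm even}}\label{sec even}

In this section $\sigma\in(0,1)$, and integrals and norms refer to the uniform probability measure on $\Sn$. We may assume that $\max K=1$. Put
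\[
E(v)=\frac1{c(n,\sigma)}\int vP_\sigma v,\qquad S=\sup\Big\{\int K|v|^q:\ v\in H^\sigma(\Sn)\mbox{ even},\ E(v)=1\Big\}.
\]
We need two lemmas. The first is the even case of Aubin's inequality \cite{Au}, whose fractional form is in \cite{JLX2}; for even functions his partition argument is very short. The second is the test function estimate of \cite{JLX2}.

\begin{lem}\label{lem aubin}
For even $w\in H^\sigma(\Sn)$ we have $\|w\|_q^2\le2^{2/q-1}E(w)+C\|w\|_2^2$.
\end{lem}

\begin{proof}
Let $\phi$ run over the positive and negative parts of the coordinates $\xi_1,\dots,\xi_{n+1}$. These functions are Lipschitz and $\sum\phi^2=1$, so
\[
\sum_\phi\big((\phi w)(\xi)-(\phi w)(\zeta)\big)^2=(w(\xi)-w(\zeta))^2+w(\xi)w(\zeta)\sum_\phi(\phi(\xi)-\phi(\zeta))^2 .
\]
Since $|\xi-\zeta|^{2-n-2\sigma}$ is integrable, (A4) gives $\sum E(\phi w)\le E(w)+C\|w\|_2^2$. By the triangle inequality in $L^{q/2}$, evenness, and the sharp Sobolev inequality,
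\[
\|w\|_q^2\le\sum_j\|\xi_jw\|_q^2=2^{2/q-1}\sum_\phi\|\phi w\|_q^2\le2^{2/q-1}\sum_\phi E(\phi w).\qedhere
\]
\end{proof}

\begin{lem}\label{lem test}
$S>2^{1-q/2}$.
\end{lem}

\begin{proof}
Let $\omega=sP$ with $s\to\infty$, and put $v=v_\omega+v_{-\omega}$, $\alpha=\int v_\omega^pv_{-\omega}$ and $H=\{\xi:\xi\cdot P>0\}$. Since $\int v_\omega^q=1$, we have $E(v)=2(1+\alpha)$. By \eqref{bubble scaled}, $v_{\pm\omega}$ is comparable to $\lda^{m/2}(1+\lda|\xi\mp P|)^{-m}$. It follows that the integrals of $v_\omega^q$ and $v_\omega^pv_{-\omega}$ outside $H$ are $O(\lda^{-n})$, and that $\alpha$ is comparable to $\lda^{-m}$. The flatness of $K$ and dominated convergence give $\int(1-K)v_\omega^q=o(\lda^{-m})$. On $H$ we have $v_\omega^q+qv_\omega^pv_{-\omega}\le v^q\le2^qv_\omega^q$. Therefore
\[
S\ge\frac{2\int_HKv^q}{E(v)^{q/2}}\ge2^{1-q/2}\,\frac{1+q\alpha+o(\alpha)}{(1+\alpha)^{q/2}}>2^{1-q/2}
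\]
for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm even}]
Take a maximizing sequence $v_i$ converging to $v$ weakly in $H^\sigma$, strongly in $L^2$, and almost everywhere. Let $t=E(v)\le1$, so that $E(v_i-v)\to1-t$. The Brezis--Lieb lemma \cite{BL} says that $|v_i|^q-|v_i-v|^q\to|v|^q$ in $L^1$. With $K\le1$ and Lemma \ref{lem aubin}, this gives
\[
S\le St^{q/2}+2^{1-q/2}(1-t)^{q/2}\le St+2^{1-q/2}(1-t).
\]
By Lemma \ref{lem test}, $t=1$, so $v$ is a maximizer. Since $E(|v|)\le E(v)$, we may take $v\ge0$. Both sides of the Euler--Lagrange equation are even, so it holds against all test functions. After multiplying $v$ by a constant, we have $v=I(Kv^p)$.

Regularity follows by the usual contraction argument; compare \cite{CLO,Li04}. Write $Kv^p=Vv+g$, where $V=Kv^{p-1}\mathbf 1_{\{v>L\}}$ and $g$ is bounded. Fix $r>\max\{q,pn/(2\sigma)\}$. For large $L$ the norm $\|V\|_{n/(2\sigma)}$ is small, so by (A4) the operator $h\mapsto I(Vh)$ is a contraction on both $L^q$ and $L^r$. The solution of $h=I(Vh)+Ig$ in $L^r$ must then be $v$. By (A2), $v\in C^\gamma$ for all $\gamma<1+2\sigma$. At a zero of $v$, formula \eqref{singular} would give $P_\sigma v<0=Kv^p$. Hence $v>0$, and $v\in C^2$ by (A2).
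\end{proof}

\appendix
\section{Riesz potentials on spheres}\label{app}

We list the known results used above. Theorem \ref{thm main} needs only (A1)--(A3), together with the standard properties of the Brouwer and Leray--Schauder degrees \cite{De}.

\medskip\noindent\textbf{(A1)} The operator $I$ in \eqref{int} equals $c(n,\sigma)P_\sigma^{-1}$; see \cite{Be,Mo}. Its eigenvalue on spherical harmonics of degree $l$ is therefore strictly decreasing in $l$, and equals $1/p$ for $l=1$.

\medskip\noindent\textbf{(A2)} The operator $I$ is bounded from $L^r$ to $C^0$ for $r>n/(2\sigma)$, and from $C^s$ to $C^\gamma$ for $s\ge0$ and $\gamma<s+2\sigma$. These are the classical estimates for Riesz potentials \cite[Chapter V]{St}, read in stereographic charts. In particular $I$ is compact on $C(\Sn)$. By iteration, if $k\in C^1$, a nonnegative continuous solution of $v=I(kv^p)$ lies in $C^\gamma$ for all $\gamma<1+2\sigma$. If $k\in C^{1,1}$ and $v>0$, then $v\in C^2$, with a bound depending only on $n$, $\sigma$, $\|k\|_{C^{1,1}}$ and upper bounds for $v$ and $1/v$.

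\medskip\noindent\textbf{(A3)} (Liouville theorem; Chen, Li and Ou \cite{CLO}, Li \cite{Li04}.) The positive continuous solutions of $u(x)=\kappa\int_{\R^n}u(z)^p|x-z|^{-m}\,\ud z$ are the functions $t^{m/2}U(t(x-x_0))$ with $t>0$ and $x_0\in\R^n$. Equivalently, by stereographic projection, the positive continuous solutions of $v=I(v^p)$ are the functions \eqref{bubble}. Each $v_\omega^q$ is the Jacobian of a M\"obius transformation, and so has mean value $1$.

\medskip\noindent\textbf{(A4)} Let $\sigma\in(0,1)$, with the conventions of Section \ref{sec even}. There is $c_1=c_1(n,\sigma)>0$ such that, for $v\in C^\gamma$ with $\gamma>2\sigma$,
\be\label{singular}
\frac{P_\sigma v(\xi)}{c(n,\sigma)}=v(\xi)+c_1\,\mathrm{p.v.}\!\int\frac{v(\xi)-v(\zeta)}{|\xi-\zeta|^{n+2\sigma}}\,\ud\zeta ;
\ee
see \cite{PS}. Accordingly, for $v\in H^\sigma(\Sn)$,
\[
E(v)=\|v\|_2^2+\frac{c_1}2\iint\frac{(v(\xi)-v(\zeta))^2}{|\xi-\zeta|^{n+2\sigma}}\,\ud\xi\,\ud\zeta .
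\]
The sharp Sobolev inequality \cite{Lieb,Be} is $\|v\|_q^2\le E(v)$. The Hardy--Littlewood--Sobolev inequality \cite{St} and H\"older's inequality give $\|I(Vh)\|_r\le C_r\|V\|_{n/(2\sigma)}\|h\|_r$ for $n/m<r<\infty$.

\begin{thebibliography}{99}
\small

\bibitem{Au} T. Aubin, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. 32 (1979), 148--174.

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. 95 (1991), 106--172.

\bibitem{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

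\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. Partial Differential Equations 1 (1993), 205--229.

\bibitem{CY} S.-Y. A. Chang and P. Yang, \emph{A perturbation result in prescribing scalar curvature on $S^n$}, Duke Math. J. 64 (1991), 27--69.

\bibitem{CL} C.-C. Chen and C.-S. Lin, \emph{Prescribing scalar curvature on $S^n$, Part 1: Apriori estimates}, J. Differential Geom. 57 (2001), 67--171.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{Dr} O. Druet, \emph{From one bubble to several bubbles: the low-dimensional case}, J. Differential Geom. 63 (2003), 399--473.

\bibitem{ES} J. Escobar and R. Schoen, \emph{Conformal metrics with prescribed scalar curvature}, Invent. Math. 86 (1986), 243--254.

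\bibitem{Ji} M. Ji, \emph{Scalar curvature equation on $S^n$, Part I: Topological conditions}, J. Differential Equations 246 (2009), 749--787.

\bibitem{JLX1} T. Jin, Y.Y. Li and J. Xiong, \emph{On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions}, J. Eur. Math. Soc. 16 (2014), 1111--1171.

\bibitem{JLX2} T. Jin, Y.Y. Li and J. Xiong, \emph{On a fractional Nirenberg problem, part II: existence of solutions}, Int. Math. Res. Not. (2015), 1555--1589; arXiv:1309.4666.

\bibitem{JLX3} T. Jin, Y.Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. 369 (2017), 109--151.

\bibitem{LTWZ} Y. Li, Z. Tang, H. Wang and N. Zhou, \emph{Unified results of compactness and existence for prescribing fractional $Q$-curvatures problem}, arXiv:2210.06967.

\bibitem{Li95} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part I}, J. Differential Equations 120 (1995), 319--410.

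\bibitem{Li04} Y.Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{LNW} Y.Y. Li, L. Nguyen and B. Wang, \emph{On the $\sigma_k$-Nirenberg problem}, arXiv:2008.08437.

\bibitem{Lieb} E. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{Mo} C. Morpurgo, \emph{Sharp inequalities for functional integrals and traces of conformally invariant operators}, Duke Math. J. 114 (2002), 477--553.

\bibitem{Morse} M. Morse, \emph{Singular points of vector fields under general boundary conditions}, Amer. J. Math. 51 (1929), 165--178.

\bibitem{PS} P. Pavlov and S. Samko, \emph{Description of spaces $L^\alpha_p(S_{n-1})$ in terms of spherical hypersingular integrals}, Dokl. Akad. Nauk SSSR 276 (1984), 546--550.

\bibitem{QTW} J. Qiang, Z. Tang and H. Wang, \emph{The CR Nirenberg problem, Part I: Blow-up analysis and compactness}, arXiv:2610.14797; \emph{Part II: Existence and topological degree}, arXiv:2610.15597.

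\bibitem{SZ} R. Schoen and D. Zhang, \emph{Prescribed scalar curvature on the $n$-sphere}, Calc. Var. Partial Differential Equations 4 (1996), 1--25.

\bibitem{St} E. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
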